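\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.29in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bZ}{\math{Z}}
\renewcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Lifting virtual links along covering maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Vassiliev invariant of classical links extends to a Vassiliev invariant of virtual links, in Kauffman's sense, of the same order. We also prove that the unknotting number of a classical knot equals its virtual unknotting number, and that a classical knot which is virtually ribbon is ribbon.
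\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Write $\cL$ for the set of isotopy classes of oriented links in $S^3$. Write $\cV$ for the set of Kauffman's \emph{virtual links} \cite{Kauffman}, that is, of Gauss diagrams, planar or not, up to Reidemeister moves. Taking the Gauss diagram of a link projection gives a map
\begin{equation}\label{equ:inclusion}
\cL\lra\cV.
\end{equation}
This map is injective \cite{Kauffman,GPV,Kuperberg}. For knots it preserves the crossing number, by work of Manturov \cite{Manturov}, and it is injective on concordance classes, by work of Boden and Nagel \cite{BodenNagel}. Less is known about its behaviour under crossing changes. A virtual link can be drawn on a surface, but a sequence of crossing changes between two classical links may pass through links that need surfaces of high genus, and the surface varies along the way.

\subsection{Extending finite type invariants}
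For a set $Y$ of crossings of a Gauss diagram $G$, let $G^Y$ be the result of changing the crossings in $Y$. The \emph{Vassiliev filtration} of the free abelian group $\bZ\cV$ has as $n$th stage $F_n\bZ\cV$ the span of the elements
\[
\langle G;Z\rangle\coloneqq\sum_{Y\subset Z}(-1)^{|Y|}\,G^Y,
\]
where $Z$ is a set of $n$ crossings of $G$. Allowing only planar $G$ gives the usual filtration $F_n\bZ\cL$. In either setting, an invariant with values in an abelian group has \emph{order at most $n$} if its linear extension vanishes on $F_{n+1}$. For virtual links this is the notion of finite type introduced in \cite{Kauffman}.

The problem of extending finite type invariants along \eqref{equ:inclusion} goes back to the first papers on the subject \cite{Kauffman,GPV}; see also the problem list \cite{FIKM}. Our main result solves it for Kauffman's notion of finite type.

\begin{atheorem}\label{athm:retraction}
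The homomorphism $\bZ\cL\to\bZ\cV$ induced by \eqref{equ:inclusion} has a left inverse
\[
R\colon\bZ\cV\lra\bZ\cL
\]
such that $R(F_n\bZ\cV)\subset F_n\bZ\cL$ for all $n\ge0$.
\end{atheorem}

Precomposing an invariant with $R$ gives the following.

\begin{acorollary}\label{acor:extension}
Every invariant of classical links of order at most $n$, with values in any abelian group, extends to an invariant of virtual links of order at most $n$.
\end{acorollary}

\begin{remark}\label{rem:intro}\
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Theorem~\ref{athm:retraction} is the case $g=0$ of a result on links that can be drawn on surfaces of genus at most $g$ (see Theorem~\ref{thm:general}).
\item Extensions were known for particular invariants. Kauffman extended the Jones polynomial, and with it the finite type invariants that it determines. His extensions of general quantum invariants are invariants only of \emph{rotational} virtual links \cite{Kauffman}. The coefficients of the Conway polynomial extend to long virtual knots \cite{CKR}. Corollary~\ref{acor:extension} applies to all quantum invariants and to the Kontsevich integral, and also to invariants with torsion coefficients.
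\item Goussarov, Polyak, and Viro \cite{GPV} use a more restrictive notion of finite type for virtual knots, in which crossings are deleted rather than changed. They show that every finite type invariant of classical long knots has a Gauss diagram formula, which need not be invariant on non-planar diagrams. They conjecture that an extension to long virtual knots exists which is of finite type in their sense. We do not prove this stronger conjecture.
\item Manturov \cite{Manturov} constructed a retraction of sets from virtual onto classical knots, by deleting crossings. Our $R$ also deletes crossings, but its values are linear combinations of links. This is what lets us control the filtration.
\item The proof of Theorem~\ref{athm:retraction} is explicit and uses no $3$-manifold topology. It also gives a new proof of Kuperberg's theorem \cite{Kuperberg} for knots (see Section~\ref{sec:minimal}).
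\end{enumerate}
\end{remark}

The idea behind the proof comes from Krannich and Kupers' work on embedding calculus for surfaces \cite{KK}. Following Gramain \cite{Gramain} and Hatcher \cite{Hatcher}, they retract a space of arcs in a surface onto a space of arcs in a subsurface, by lifting to a covering space and embedding that covering space back into the subsurface. They show that the lifting is compatible with embedding calculus, so that the retraction survives in the limit of the Taylor tower. We use the analogous compatibility with the Vassiliev filtration: a crossing change lifts either to a crossing change or to an isotopy. Lifting to a single covering space does not suffice for us, because the result depends on the surface on which the link is drawn. We remove this dependence by using all covering spaces at once and performing a M\"obius inversion over them. Coverings of virtual curves and knots appear earlier in \cite{Turaev,Manturov}, and the alternating sum over subdiagrams that we use is that of \cite{GPV}.

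\subsection{Unknotting numbers and ribbon discs}
A \emph{virtual movie} is a finite sequence of Gauss diagrams in which each step is a Reidemeister move, a crossing change, the birth or death of a circle without crossings, or an oriented saddle move (cf.\ \cite{CKS,KauffmanCobordism}). The underlying circles sweep out a compact surface. A movie between two knots has \emph{genus zero} if this surface is an annulus. A \emph{classical movie} is defined in the same way for links in $S^3$, with isotopies in place of Reidemeister moves.

In the second part of this work we apply the same lifting to a whole movie.

\begin{atheorem}\label{athm:movies}
Suppose that two classical knots are joined by a virtual movie of genus zero. Then they are joined by a classical movie of genus zero with the same sequence of births, saddles, and deaths, whose crossing changes form a subsequence of the given ones.
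\end{atheorem}

The \emph{virtual Gordian distance} between two knots is the least number of crossing changes in a virtual movie between them that has no births, saddles, or deaths. The \emph{virtual unknotting number} is the distance to the unknot. A knot is \emph{virtually ribbon} if there is a virtual movie of genus zero from it to the unknot without births or crossing changes. Every classical movie gives a virtual one, so Theorem~\ref{athm:movies} specialises as follows.

\begin{acorollary}\label{acor:unknotting}\
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The virtual Gordian distance between two classical knots equals their classical Gordian distance. In particular, the virtual unknotting number of a classical knot is its unknotting number.
\item A classical knot is virtually ribbon if and only if it is ribbon, and the least number of saddles needed is the same in both senses.
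\end{enumerate}
\end{acorollary}

The equality of unknotting numbers was known when the classical one is detected by a lower bound that holds for virtual knots, such as the Rasmussen invariant \cite{DKK}. Without crossing changes, and without control over the births, saddles, and deaths, Theorem~\ref{athm:movies} is the theorem of Boden and Nagel \cite{BodenNagel}. We take from them the use of the universal cover of a $3$-manifold (Lemma~\ref{lem:embedding}). They lift a concordance in the product of that $3$-manifold with an interval. We instead place the individual frames of the movie in the $3$-manifold itself, which preserves the individual steps.

\section{Generalities on virtual links and covering spaces}
This section fixes our conventions on diagrams and describes what happens to a diagram when it is lifted to a covering space.

\subsection{Diagrams}\label{sec:diagrams}
Surfaces are oriented and may be disconnected. The \emph{genus} of a closed surface is the sum of the genera of its components. A \emph{diagram} $D$ on a surface $\Sigma$ consists of a closed oriented $1$-manifold $C$, an immersion $\gamma\colon C\to\Sigma$ whose only multiple points are transverse double points, and a choice of overpass at each double point. Its \emph{Gauss diagram} consists of $C$ and one signed arrow for each crossing, joining its two preimages. We consider Gauss diagrams up to isomorphism. For a set $S$ of crossings of a Gauss diagram $G$, the \emph{subdiagram} $G_S$ has the same circles as $G$ and only the arrows in $S$.

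We recall the standard relation between the two kinds of diagram \cite{KamadaKamada,CKS}. Every Gauss diagram $G$ comes from a diagram on a surface, and $G$ determines a regular neighbourhood of $\gamma(C)$, together with the diagram on it, up to orientation-preserving diffeomorphism. We call this the \emph{ribbon surface} of $G$. Capping off its boundary circles with discs gives the \emph{Carter surface} of $G$, whose genus we call the \emph{genus of $G$}. A diagram on a closed surface $\Sigma$ is \emph{cellular} if all its complementary regions are open discs, or equivalently if $\Sigma$ is its Carter surface. Two Gauss diagrams differ by a Reidemeister move if they come from diagrams on a common surface that differ by a Reidemeister move in a disc.

We will use three elementary facts.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{fact:genus} If $G$ comes from a diagram on a closed surface $\Sigma$, then the genus of $G$ is at most that of $\Sigma$, because the ribbon surface is a subsurface of $\Sigma$.
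\item\label{fact:move} If $G$ and $G'$ differ by a Reidemeister move and $G'$ has at least as many crossings as $G$, then the move can be performed on the Carter surface of $G'$. Indeed, it takes place in a neighbourhood of a monogon, bigon, or triangle in the complement of the diagram of $G'$. This region caps off a boundary circle of the ribbon surface, so it is also present in the Carter surface.
\item\label{fact:change} Changing crossings does not affect $\gamma$, so it does not affect the Carter surface.
\end{enumerate}

\subsection{Labels of crossings}
Fix a diagram $D$ on a closed surface $\Sigma$, with Gauss diagram $G$. Let $\Pi$ be the groupoid whose objects are the points of $C$, and whose morphisms from $x$ to $y$ are the homotopy classes of paths in $\Sigma$ from $\gamma(x)$ to $\gamma(y)$. A subgroupoid $H\subset\Pi$ is \emph{admissible} if it contains the class of $\gamma\circ p$ for every path $p$ in $C$. For a knot, admissible subgroupoids correspond to the subgroups of $\pi_1(\Sigma)$ that contain the loop $\gamma$.

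The \emph{label} of a crossing with preimages $x$ and $y$ is the class of the constant path, viewed as a morphism from $x$ to $y$. Whether it lies in a given subgroupoid does not depend on the order of $x$ and $y$. For a set $S$ of crossings, let $\Pi_S$ be the smallest admissible subgroupoid containing the labels of $S$. We say that $S$ \emph{generates} if $\Pi_S=\Pi$. For an admissible $H$, let $G_H$ be the subdiagram on those crossings whose labels lie in $H$. Thus $G_\Pi=G$, and $S$ is a set of crossings of $G_H$ if and only if $\Pi_S\subset H$.

\begin{lemma}\label{lem:generate}
Suppose that $D$ meets every component of $\Sigma$. Then the set of all crossings generates if and only if $D$ is cellular.
\end{lemma}

\begin{proof}
The subgroupoid generated by all crossings consists of the morphisms represented by paths in the graph $\gamma(C)$. If $D$ is cellular, then the inclusion $\gamma(C)\subset\Sigma$ is bijective on $\pi_0$ and surjective on $\pi_1$, so every morphism is of this form.

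Otherwise some complementary region $U$ is not a disc. It has at least one end, so it contains a simple closed curve $c$ that either does not separate $U$ or separates two ends of $U$. If $c$ does not separate its component of $\Sigma$, then some loop meets $c$ exactly once, and this loop is not homotopic to a loop in $\gamma(C)$. If $c$ does separate, then it separates two ends of $U$, so there are points of $\gamma(C)$ on both sides. A path between two such points is not homotopic to a path in $\gamma(C)$.
\end{proof}

\subsection{Lifting along covering maps}
A Reidemeister move on $\Sigma$ is in particular a homotopy of $\gamma$. Concatenating paths with the tracks of this homotopy identifies the groupoids before and after the move, and preserves admissibility. We use this identification without further mention.

\begin{lemma}\label{lem:lift}
Let $D$ and $D'$ be diagrams on $\Sigma$ that differ by a Reidemeister move, with Gauss diagrams $G$ and $G'$. For every admissible $H$, either $G_H=G'_H$, or $G_H$ and $G'_H$ differ by a Reidemeister move of the same type and in the same direction.
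\end{lemma}

\begin{proof}
Choose an object $x$ in each connected component of the groupoid $H$. Take the based covering space of the component of $\Sigma$ containing $\gamma(x)$ that corresponds to the subgroup $H(x,x)\subset\pi_1(\Sigma,\gamma(x))$, and let $\widetilde\Sigma\to\Sigma$ be the disjoint union of these covering spaces. For $y$ in the component of $x$, define $\tilde\gamma(y)$ by lifting a path in $H(x,y)$ from the base point and taking its endpoint. This does not depend on the path. Since $H$ is admissible, $\tilde\gamma\colon C\to\widetilde\Sigma$ is a continuous lift of $\gamma$. The two preimages of a crossing have the same image under $\tilde\gamma$ precisely if its label lies in $H$. So $G_H$ is the Gauss diagram of the lifted diagram on $\widetilde\Sigma$.

The homotopy from $D$ to $D'$ lifts to $\widetilde\Sigma$, and it ends at the lift of $D'$ associated with $H$. It moves one, two, or three strands in a disc, and each of these lifts to one sheet over the disc. If they all lift to the same sheet, then the lifted diagram undergoes the same Reidemeister move. If not, then the move is of the second type and each sheet contains at most one strand, or it is of the third type and each sheet contains at most two. In both cases the Gauss diagram of the lift is unchanged.
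\end{proof}

\subsection{M\"obius inversion}
For admissible subgroupoids $H'$ and $H$, put $[H'\subset H]=1$ if $H'\subset H$, and $[H'\subset H]=0$ otherwise. The following is the uniqueness part of M\"obius inversion \cite{Rota}, in a form that does not need the poset to be locally finite.

\begin{lemma}\label{lem:moebius}
Let $H_1,\ldots,H_r$ be admissible subgroupoids different from $\Pi$, and let $a_1,\ldots,a_r$ be elements of an abelian group. If the function
\[
f(H)=\sum_{i=1}^r\,[H_i\subset H]\,a_i
\]
vanishes on all admissible $H\neq\Pi$, then also $f(\Pi)=0$.
\end{lemma}

\begin{proof}
After collecting terms, we may assume that the $H_i$ are distinct and that all $a_i$ are nonzero. If $r>0$, choose $H_i$ minimal among $H_1,\ldots,H_r$. Then $f(H_i)=a_i\ne0$, a contradiction. So $r=0$ and $f=0$.
\end{proof}

\section{The retraction}
For $g\ge0$, let $\cV^g$ be the set of Gauss diagrams of genus at most $g$, modulo Reidemeister moves between two such diagrams. Let $F_n\bZ\cV^g$ be spanned by the elements $\langle G;Z\rangle$ with $|Z|=n$ and $G$ of genus at most $g$. This makes sense by Section~\ref{sec:diagrams}~\ref{fact:change}.

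A Gauss diagram of genus zero is drawn on a union of spheres, so it defines a classical link, namely the split union of the links drawn on these spheres. By Section~\ref{sec:diagrams}~\ref{fact:move} and Reidemeister's theorem, this identifies $\cV^0$ with $\cL$, compatibly with the filtrations. Theorem~\ref{athm:retraction} is therefore the case $g=0$ of the following result.

\begin{theorem}\label{thm:general}
For every $g\ge0$, the natural homomorphism $\bZ\cV^g\to\bZ\cV$ has a left inverse
\[
R\colon\bZ\cV\lra\bZ\cV^g
\]
such that $R(F_n\bZ\cV)\subset F_n\bZ\cV^g$ for all $n\ge0$. For each Gauss diagram $G$, the element $R(G)$ is an integral linear combination of subdiagrams of $G$ of genus at most $g$.
\end{theorem}

\subsection*{The steps}
We fix $g$ and proceed in four steps.
\begin{enumerate}[label=(\arabic*)]
\item\label{step:def} We define $R$ on Gauss diagrams.
\item\label{step:expand} We compute its values on all lifts of a diagram.
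\item\label{step:invariance} We show that it is invariant under Reidemeister moves.
\item\label{step:filtration} We show that it preserves the filtration.
\end{enumerate}

\subsection*{Step \ref{step:def}}\textit{The definition of $R$.}

\medskip
\noindent We define $R(G)\in\bZ\cV^g$ by induction on the number of crossings. Once $R$ is defined on a Gauss diagram $G$ and all its subdiagrams, we write $X$ for the set of crossings of $G$ and put
\[
c(G)\coloneqq\sum_{T\subset X}(-1)^{|X\setminus T|}R(G_T).
\]
By inclusion--exclusion,
\begin{equation}\label{equ:incl-excl}
R(G)=\sum_{S\subset X}c(G_S).
\end{equation}

If $G$ has genus at most $g$, let $R(G)$ be the class of $G$ in $\cV^g$. If $G$ has larger genus, draw it on its Carter surface and set
\begin{equation}\label{equ:definition}
R(G)\coloneqq\sum_{\substack{S\subset X\\ S\text{ does not generate}}}c(G_S).
\end{equation}
By Lemma~\ref{lem:generate} the set $X$ generates, so the right-hand side only involves Gauss diagrams with fewer crossings than $G$. By induction, $R(G)$ is a linear combination of subdiagrams of $G$ of genus at most $g$.

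\begin{example}
Let $g=0$ and let $G$ be the two-crossing Gauss diagram of the virtual trefoil. Its Carter surface is a torus. Either crossing splits the curve into two loops with intersection number $\pm1$, so either crossing generates. The only term in \eqref{equ:definition} is the one for $S=\varnothing$, and $R(G)$ is the unknot.
\end{example}

\subsection*{Step \ref{step:expand}}\textit{Let $\Sigma$ be a closed surface of genus greater than $g$. Let $D$ be a diagram that meets every component of $\Sigma$, with Gauss diagram $G$. Then for every admissible $H$, including $H=\Pi$, we have}
\begin{equation}\label{equ:expansion}
R(G_H)=\sum_{S\text{ does not generate}}[\Pi_S\subset H]\,c(G_S).
\end{equation}

\medskip
\noindent Applying \eqref{equ:incl-excl} to $G_H$ gives
\[
R(G_H)=\sum_{S}\,[\Pi_S\subset H]\,c(G_S),
\]
where $S$ runs over all sets of crossings of $G$. If $H\neq\Pi$, then generating sets contribute nothing, and \eqref{equ:expansion} follows. If $H=\Pi$ and $D$ is not cellular, then there are no generating sets by Lemma~\ref{lem:generate}, and \eqref{equ:expansion} follows again. If $H=\Pi$ and $D$ is cellular, then $\Sigma$ is the Carter surface of $G$, and \eqref{equ:expansion} is the definition \eqref{equ:definition}.

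\subsection*{Step \ref{step:invariance}}\textit{If $G$ and $G'$ differ by a Reidemeister move, then $R(G)=R(G')$.}

\medskip
\noindent We may assume that $G'$ has at least as many crossings as $G$, and we argue by induction on the number of crossings of $G'$. By Section~\ref{sec:diagrams}~\ref{fact:move}, the move relates two diagrams $D$ and $D'$ on the Carter surface $\Sigma$ of $G'$. Both of them meet every component of $\Sigma$.

If $\Sigma$ has genus at most $g$, then so do $G$ and $G'$, by Section~\ref{sec:diagrams}~\ref{fact:genus}. They then have the same class in $\cV^g$, and we are done.

Suppose that $\Sigma$ has genus greater than $g$, and consider the function
\[
f(H)\coloneqq R(G'_H)-R(G_H)
\]
on admissible subgroupoids. By Step \ref{step:expand}, applied to both $D$ and $D'$, it has the form required in Lemma~\ref{lem:moebius}. Now let $H\neq\Pi$. Since $D'$ is cellular, Lemma~\ref{lem:generate} shows that $G'_H$ has fewer crossings than $G'$. By Lemma~\ref{lem:lift}, either $G_H=G'_H$, or the two differ by a Reidemeister move and $G_H$ has at most as many crossings as $G'_H$. The induction hypothesis gives $f(H)=0$. Lemma~\ref{lem:moebius} now yields $f(\Pi)=0$, that is, $R(G')=R(G)$.

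It follows that $R$ defines a homomorphism $\bZ\cV\to\bZ\cV^g$. By its definition on diagrams of genus at most $g$, it is left inverse to the natural homomorphism.

\subsection*{Step \ref{step:filtration}}\textit{If $Z$ is a set of $n$ crossings of $G$, then $R\langle G;Z\rangle\in F_n\bZ\cV^g$.}

\medskip
\noindent We use induction on the number of crossings of $G$. The diagrams $G^Y$ for $Y\subset Z$ have the same underlying curve, so they have the same Carter surface and the same generating sets of crossings. If their genus is at most $g$, then the claim holds by the definition of $F_n\bZ\cV^g$. Otherwise \eqref{equ:definition} gives
\[
R\langle G;Z\rangle=\sum_{S\text{ does not generate}}\ \sum_{T\subset S}(-1)^{|S\setminus T|}\sum_{Y\subset Z}(-1)^{|Y|}R\big((G^Y)_T\big).
\]
Consider the innermost sum. If some $z\in Z$ does not lie in $T$, then $(G^Y)_T$ does not depend on whether $z\in Y$, and the terms cancel in pairs. If $Z\subset T$, then the sum is $R\langle G_T;Z\rangle$. This lies in $F_n\bZ\cV^g$ by induction, since $T$ is a proper subset of the crossings of $G$.

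This completes the proof of Theorem~\ref{thm:general}. \qed

\subsection{Minimal surfaces}\label{sec:minimal}
Theorem~\ref{thm:general} implies that $\cV^g\to\cV$ is injective. It has two further consequences, which for knots are due to Kuperberg \cite{Kuperberg} and Manturov \cite{Manturov} respectively.

\begin{corollary}\
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Two diagrams of a virtual knot on closed connected surfaces of the least possible genus are related by Reidemeister moves and an orientation-preserving diffeomorphism.
\item Every Gauss diagram of a classical link has a planar subdiagram that represents the same link.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $g$ be the least possible genus. Every diagram of the knot on a closed connected surface of genus $g$ is cellular. Otherwise it would miss a nonseparating curve, and surgery on that curve would lower the genus. By the injectivity of $\cV^g\to\cV$, the two Gauss diagrams are joined by Reidemeister moves through Gauss diagrams of genus at most $g$, hence exactly $g$. By Section~\ref{sec:diagrams}~\ref{fact:move}, each move takes place on a surface of genus $g$, which is then the Carter surface of both diagrams involved.

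For (ii), take $g=0$. If $G$ represents the classical link $L$, then the basis element $L=R(G)$ of $\bZ\cL$ is a linear combination of planar subdiagrams of $G$. So one of them represents $L$.
\end{proof}

\section{Movies of genus zero}
In this section we prove Theorem~\ref{athm:movies}. We first realise a virtual movie as an ordinary movie in a $3$-manifold. We then lift it to the universal cover, and finally embed the relevant part of that cover in $S^3$.

\subsection{The trace of a virtual movie}
A \emph{movie in an oriented $3$-manifold $W$} is a sequence of links in $W$ in which each step is an isotopy, or is a crossing change, birth, death, or saddle move performed in a ball. A \emph{local copy} of a link $L\subset D^3$ is its image under an orientation-preserving embedding $D^3\hookrightarrow W$.

\begin{lemma}\label{lem:trace}
Suppose that we are given a virtual movie through nonempty links from a classical link $L$ to a classical link $L'$. Then there are a closed connected oriented $3$-manifold $W$ and a movie in $W$ from a local copy of $L$ to a local copy of $L'$, with the same underlying surface and the same sequence of crossing changes, births, deaths, and saddles.
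\end{lemma}

\begin{proof}
After adding Reidemeister moves at both ends, we may write the movie as $G_0,\ldots,G_m$, where $G_0$ and $G_m$ come from planar diagrams of $L$ and $L'$. For $1\le i\le m$, choose a closed connected surface $\Sigma_i$ with two diagrams $D_i^-$ and $D_i^+$ that have Gauss diagrams $G_{i-1}$ and $G_i$, and that differ by the $i$th step inside a disc. For a saddle, such a surface is obtained by attaching a band to the ribbon surface of $G_{i-1}$, closing up, and taking connected sums. For the other steps its existence is clear. Let $\Sigma_0$ and $\Sigma_{m+1}$ be spheres carrying the planar diagrams $D_0^-=D_0^+$ of $L$ and $D_{m+1}^-=D_{m+1}^+$ of $L'$.

For $0\le i\le m$, the diagrams $D_i^+$ and $D_{i+1}^-$ have the same Gauss diagram $G_i$. So its ribbon surface $N_i$ is a subsurface of both $\Sigma_i$ and $\Sigma_{i+1}$, compatibly with the orientations and the diagrams. Glue the manifolds $\Sigma_i\times[0,1]$ together by identifying
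\[
N_i\times\{1\}\subset\Sigma_i\times[0,1]\quad\text{with}\quad N_i\times\{0\}\subset\Sigma_{i+1}\times[0,1].
\]
After smoothing corners, this is a compact connected oriented $3$-manifold. Let $W$ be its double.

Each diagram $D_i^\pm$ defines a link $L_i^\pm$ in the interior of $\Sigma_i\times[0,1]$. The links $L_i^-$ and $L_i^+$ differ by an isotopy if the $i$th step is a Reidemeister move, and otherwise by the corresponding change in a ball. The two copies of $N_i\times[0,1]$ form a product $N_i\times[0,2]\subset W$, and sliding along it is an isotopy from $L_i^+$ to $L_{i+1}^-$. This gives the movie. Finally, a diagram on a sphere lies in a disc $\Delta$, so its link lies in the ball $\Delta\times[0,1]$. Hence the first and last links are local copies of $L$ and $L'$.
\end{proof}

\subsection{Embedding the universal cover}
We need one consequence of Perelman's geometrisation theorem: the universal cover of a closed oriented prime $3$-manifold is diffeomorphic to $S^3$, $\bR^3$, or $S^2\times\bR$ (see \cite{AFW}). The following lemma is used in the same way in \cite{BodenNagel}. We recall its proof.

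\begin{lemma}\label{lem:embedding}
Let $W$ be a closed connected oriented $3$-manifold. Every compact subset of its universal cover $\widetilde W$ has a neighbourhood that admits an orientation-preserving embedding into $S^3$.
\end{lemma}

\begin{proof}
Write $W$ as a connected sum of prime manifolds. Then $\widetilde W$ is a union of pieces glued along boundary spheres in the pattern of a tree. Each piece is the universal cover of a prime summand with the interiors of a locally finite family of disjoint balls removed. So each piece embeds in $S^3$ in such a way that its boundary spheres bound disjoint balls in the complement.

A compact subset has a neighbourhood contained in the union of the pieces of a finite subtree. We embed this union one piece at a time. The next piece is attached along a single sphere, which bounds a ball in the complement of what has been embedded so far. In the embedding of the new piece, the same sphere bounds a ball in $S^3$ that contains the piece. Every diffeomorphism of $S^2$ extends over the ball, so we can identify these two balls compatibly with the gluing. The remaining boundary spheres again bound disjoint balls in the complement. At the end we compose with a reflection if necessary.
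\end{proof}

\subsection{The proof of Theorem \ref{athm:movies}}
Let the two knots be $K$ and $K'$, and realise the given movie in a manifold $W$ by Lemma~\ref{lem:trace}. The links of the movie sweep out a map $\phi\colon F\to W$ from its underlying surface $F$, which is an annulus. One boundary circle of $F$ maps into a ball, so $\phi$ is trivial on fundamental groups. It therefore has a lift $\tilde\phi\colon F\to\widetilde W$.

Under $\tilde\phi$, each link of the movie lifts to a link in $\widetilde W$ that projects bijectively onto it, and each isotopy lifts to an isotopy. Consider one of the other steps, performed in a ball $\beta\subset W$. During this step, the part of $F$ that maps into $\beta$ is a single disc for a birth, death, or saddle, and a pair of discs for a crossing change. Each of these discs lifts into one component of the preimage of $\beta$, and the other components do not meet the lifted links. Consequently:
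\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A birth, death, or saddle lifts to a step of the same kind.
\item A crossing change lifts to a crossing change if the two discs lift to the same component. Otherwise each of two disjoint balls contains a single strand, which moves by an isotopy.
\end{enumerate}
We have thus obtained a movie in $\widetilde W$ with underlying surface $F$. It has the same births, saddles, and deaths as the given movie, and a subsequence of its crossing changes. Its first knot is connected and projects into a ball, so it lies in a single lift of that ball and is a local copy of $K$. Likewise its last knot is a local copy of $K'$.

The lifted movie, with the finitely many balls just mentioned, lies in a compact subset of $\widetilde W$. By Lemma~\ref{lem:embedding} we can transport it into $S^3$, preserving orientations. Any two orientation-preserving embeddings $D^3\hookrightarrow S^3$ are isotopic, so the result is a classical movie from $K$ to $K'$. \qed

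\begin{remark}\
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The same proof shows that the virtual and classical \emph{unlinking} numbers of a classical link agree. In this case $F$ is a union of annuli, and we lift them so that they all start in the same lift of the first ball. They may end in different lifts of the last ball. But each of those lifts contains a sublink of an unlink, so the last link of the lifted movie is an unlink.
\item If $F$ has positive genus, then $\phi$ need not lift to $\widetilde W$. Our argument therefore does not decide whether the virtual slice genus of a classical knot equals its slice genus (see \cite{DKK}).
\end{enumerate}
\end{remark}

\end{document}
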